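\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\def\b{\beta}
\def\s{\sigma}
\def\la{\lambda}
\def\vp{\varphi}
\def\wt{\widetilde}
\def\ov{\overline}
\def\p{\partial}
\def\BC{{\mathbb C}}
\def\cR{{\mathcal R}}
\def\diag{{\mathrm{diag}}}
\def\col{{\mathrm{col}}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Dn}[Tm]{Definition}
\theoremstyle{definition}
\newtheorem{Rk}[Tm]{Remark}

\title{Recovery of a system with several poles in the spectral
parameter from its Weyl function:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Running head: Recovery of a system with several poles.

\begin{abstract}
A short proof is given of A.~Sakhnovich's theorem on the recovery of a
system, which depends rationally on the spectral parameter, from its Weyl
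function. The triangular factor of the structured operator is written down
directly, as an inverse Laplace transform of solutions of the adjoint
system. A term missing from the original formula for the kernel is
restored. The existence and Borg-Marchenko-type theorems are derived as
well.
\end{abstract}

\section{Introduction}\label{intro}

Systems
\begin{equation}\label{sys}
y'(x,\la)=G(x,\la)y(x,\la),\quad
G(x,\la)=i\sum_{k=1}^m\frac{b_k}{\la-d_k}\b_k(x)^*\b_k(x),\quad x\ge0,
\end{equation}
are relatives of canonical systems which have several poles in $\la$. The
case $m=2$ occurs in the zero curvature representation of the sine-Gordon
equation. In \eqref{sys} the numbers $d_k$ are real and distinct,
$b_k=\pm1$, and $\b_k=[\b_{k1}\quad\b_{k2}]$ are rows such that
\begin{equation}\label{hyp}
\b_k\ \text{is Lipschitz on finite intervals},\quad
\b_k\b_k^*\equiv1,\quad \b_{k1}(0)\ne0 .
\end{equation}
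The $m\times2$ matrix function $\b$ with the rows $\b_k$ is called a
potential. Putting $B=\diag\{b_1,\dots,b_m\}$ and
$D=\diag\{d_1,\dots,d_m\}$, we have
\[
G(x,\la)=i\b(x)^*B(\la-D)^{-1}\b(x).
\]
Let $w$ be the $2\times2$ solution of \eqref{sys} with $w(0,\la)=I_2$. The
following definition is that of \cite{MST,Sa}; $\col$ stands for a column.

\begin{Dn}\label{Wf}
A function $\vp(\mu)=\col[\vp_1(\mu),\dots,\vp_m(\mu)]$, holomorphic in a
half-plane $\Im\mu<-M/4$ $(M>0)$, is a Weyl function of \eqref{sys} if
\begin{equation}\label{weyl}
\sup_{\Im\mu<-M/4}\left\|w\Big(x,d_k+\frac{b_k}{2\mu}\Big)
\begin{bmatrix}\vp_k(\mu)\\1\end{bmatrix}\right\|<\infty
\quad\text{for all } x\ge0,\ 1\le k\le m.
\end{equation}
\end{Dn}

Mennicken, A.~Sakhnovich and Tretter \cite{MST} studied the direct problem
and proved that $\vp$ determines the system ($m=2$). The main theorem of
A.~Sakhnovich \cite[Theorem 4.2]{Sa} recovers the system. A Fourier
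transform of $\vp$ gives a matrix function $\Phi$, this function generates
a structured operator $S$, and a triangular factorization $S^{-1}=V^*BV$
gives the potential $V\Phi$. The proof in \cite{Sa} relies on the Weyl disks
and the integral representation of $w$ from \cite{MST}, on the
Gohberg-Krein factorization theorem \cite{GoKr}, and on L.~Sakhnovich's
factorization of transfer matrix functions \cite{SaL}. A second system is
built from $V\Phi$, and its fundamental solution is identified with $w$
by means of estimates near the poles and the Phragm\'en-Lindel\"of and
Liouville theorems.

We prove this theorem without any of these tools and without a second
system. One formula, \eqref{E} below, defines a triangular operator $E$ in
terms of solutions of the adjoint system. Integration and integration by
parts show that $E\b=\Phi$ and $S=EBE^*$, so that $V=E^{-1}$. The only
estimate needed is that of one series of successive approximations. In
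\cite[Theorem 4.2]{Sa} the derivatives $\b_k'$ are bounded on the whole
semi-axis. Our proof covers every system that satisfies the weaker
conditions \eqref{hyp} and has a Weyl function. One formula of \cite{Sa}
has to be corrected, see Remark \ref{corr}.

Operator identities and $S$-nodes are due to L.~Sakhnovich (see
\cite{SaL,SSR}). The idea of obtaining $S$ from the similarity of a
Volterra operator to integration belongs to the same theory. The closest
argument we know is the one for Dirac systems, that is, for one pole, in
\cite[Section 3]{FKRS}. There the similarity is supplied by a theorem of
L.~Sakhnovich, and $\Phi$ is then linked with $\vp$ through transfer matrix
functions and high energy asymptotics. What we add is formula \eqref{E},
which gives the similarity and the link with $\vp$ at once, for any number
of poles. It draws on the familiar view of Weyl solutions as Laplace
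transforms of waves with finite speed \cite{AMR,MM,Sa15}; the function
$\Phi'$ is an analog of Simon's $A$-amplitude \cite{Si}.

The solutions of the adjoint system are constructed in Section \ref{prel},
and the operator $S$ in Section \ref{S}. The main theorem is stated and
proved in Section \ref{Inv}. Section \ref{BM} is a supplement, which treats
the two companion results \cite[Theorems 4.3 and 4.4]{Sa}.

\section{Preliminaries}\label{prel}

Fix $l>0$ and put $(A_0f)(x)=\int_0^xf(u)du$. Near the pole $d_k$ we use the
variable $z=2i\mu$, and we regard $\vp_k$ as a function of $z$. Thus
\begin{equation}\label{z}
\la=\la_k(z)=d_k+\frac{ib_k}{z},\qquad \frac{ib_k}{\la-d_k}=z,\qquad \Re z>\s .
\end{equation}
Here $\s>0$ is so large that $\la_k(z)$ is bounded away from $d_p$ for
$p\ne k$, and we increase $\s$ when necessary. The $O$-estimates are uniform
in $\Re z>\s$ and $0\le x\le l$.

Let $H^2$ be the space of functions holomorphic in $\Re z>\s$ with
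\[
\|F\|_{H^2}^2=\sup_{a>\s}\frac1{2\pi}\int_{-\infty}^{\infty}\|F(a+it)\|^2dt<\infty .
\]
By the Paley-Wiener theorem \cite[Theorem V]{PW}, the Laplace transform
$F(z)=\int_0^\infty e^{-zx}f(x)dx$ is an isometry of
$L^2\big((0,\infty),e^{-2\s x}dx\big)$ onto $H^2$. Denote by $\cR F$ the
restriction of $f$ to $(0,l)$; it does not change when $\s$ is increased.
For $F\in H^2$ we have
\begin{equation}\label{R}
\cR(z^{-1})=1,\qquad \cR(z^{-1}F)=A_0\cR F,\qquad \cR(e^{-zl}F)=0 .
\end{equation}
In particular, $\cR$ annihilates holomorphic functions which are
$O(e^{-zl}/z)$.

We call $\rho(x,z)$ $(0\le x\le l,\ \Re z>\s)$ a \emph{remainder} if it is
bounded, continuous, holomorphic in $z$, and
$\sup_x\|\rho(x,\cdot)\|_{H^2}<\infty$. Then
$\rho(x,z)=\int_0^\infty e^{-zt}n(x,t)dt$, where $n$ is square integrable on
$(0,l)^2$. By the Cauchy-Schwarz inequality, $\rho\to0$ uniformly as
$\Re z\to\infty$. By Fubini's theorem, for a constant $c$ and
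$f\in L^2(0,l)$ we have
\begin{equation}\label{tri}
\cR\Big(\int_0^le^{-zu}\big(c+\rho(u,z)\big)f(u)du\Big)(x)
=cf(x)+\int_0^xn(u,x-u)f(u)du .
\end{equation}

An operator $C+\int_0^xN(x,u)\cdot du$ in $L^2_m(0,l)$, where $C$ is a
constant matrix and $N$ is square integrable, is called \emph{lower
triangular with diagonal $C$}. Its adjoint is called upper triangular.
Products of lower triangular operators are lower triangular. If $C$ is
invertible, the Neumann series gives a lower triangular inverse with
diagonal $C^{-1}$ \cite[Chapter I]{Tr}.

System \eqref{sys} is unchanged when $\b_k$ is replaced by
$e^{i\theta_k(x)}\b_k$ with real $\theta_k$. We call a potential
\emph{normalized} if, for all $k$,
\begin{equation}\label{norm}
\b_{k1}(0)>0,\qquad
\b_k'\b_k^*+i\sum_{p\ne k}\frac{b_p|\b_k\b_p^*|^2}{d_k-d_p}=0\quad\text{a.e.}
\end{equation}
The left-hand side of the last equality is locally bounded and purely
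imaginary, and the replacement adds $i\theta_k'$ to it. Hence every system
\eqref{sys}, \eqref{hyp} has a normalized potential satisfying \eqref{hyp}.

\begin{La}\label{Lah}
Let $\b$ satisfy \eqref{hyp} and \eqref{norm}, and put
$c_k=1/\b_{k1}(0)$. If $\s$ is large, then for each $k$ there is a row
function $h_k$ such that
\begin{equation}\label{h}
h_k'(x,z)=-h_k(x,z)G\big(x,\la_k(z)\big),\quad
h_k(x,z)=e^{-zx}\big(c_k\b_k(x)+\rho_k(x,z)\big),
\end{equation}
where $\rho_k$ is a remainder, and the first entry of $h_k(0,z)$ equals $1$.
\end{La}

\begin{proof}
Let $Q$ be the unitary matrix with the rows $\b_k$ and
$[-\ov{\b_{k2}}\quad\ov{\b_{k1}}]$. Since
$Q\b_k^*\b_kQ^*=\diag\{1,0\}$, the substitution $h=e^{-zx}gQ$ turns
$h'=-hG$ into
\begin{equation}\label{g}
g'=g\,\diag\{0,z\}-g\xi,\qquad \xi=Q'Q^*+Q(G-z\b_k^*\b_k)Q^* .
\end{equation}
By \eqref{z}, $\xi(x,z)=\xi^0(x)+O(1/z)$ with a bounded $\xi^0$, and
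\eqref{norm} says that $\xi^0_{11}=0$. Put
\[
g_0=[1\quad0],\qquad
g_{j+1}(x,z)=\int_x^lg_j(t,z)\xi(t,z)\,\diag\{1,e^{z(x-t)}\}\,dt .
\]
Then
\[
g_1(x,z)=\Big[0\quad\int_0^{l-x}e^{-zt}\xi^0_{12}(x+t)dt\Big]+O(1/z),
\]
and so $C_1=\sup_x\|g_1(x,\cdot)\|_{H^2}$ is finite. Let $\|\xi\|\le C$. As
$|e^{z(x-t)}|\le1$ for $t\ge x$, induction and Minkowski's inequality give
\[
\|g_j(x,z)\|\le\frac{C^j(l-x)^j}{j!},\qquad
\|g_{j+1}(x,\cdot)\|_{H^2}\le C_1\frac{C^j(l-x)^j}{j!} .
\]
Thus $g=\sum_{j\ge0}g_j$ converges, it solves \eqref{g}, and $g-g_0$ is a
remainder. Therefore $gQ-\b_k$ is a remainder too. In particular, the first
entry $a(z)$ of $g(0,z)Q(0)$ differs from $1/c_k$ by a remainder, and it is
bounded away from zero when $\s$ is large. Then
$1/a-c_k=-c_k(a-1/c_k)/a$ is a remainder, and we take $h_k=e^{-zx}gQ/a$.
\end{proof}

\section{$S$-nodes}\label{S}

This section introduces the operators used in the recovery procedure. Let
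$\Phi=[\Phi_1\quad\Phi_2]$ be an $m\times2$ matrix function with the rows
$[1\quad\Phi_{k2}]$, where $\Phi_{k2}$ are absolutely continuous and
$\Phi_{k2}'\in L^2(0,l)$. Define $\Pi:\BC^2\to L^2_m(0,l)$ by
$\Pi v=\Phi(x)v$, let $\Pi_kv$ be the $k$-th entry of $\Pi v$, and put
\[
A=D+iBA_0=\diag\{A_1,\dots,A_m\},\qquad A_k=d_k+ib_kA_0 .
\]
The operators $A$, $S$, $\Pi$ are said to form an $S$-node if
\begin{equation}\label{id}
AS-SA^*=i\Pi\Pi^* .
\end{equation}

\begin{Pn}[cf. {\cite[Proposition 3.1]{Sa}}]\label{PnS}
Equation \eqref{id} has exactly one bounded solution. It is self-adjoint and
equals
\begin{equation}\label{Sf}
S=B\wt D+\int_0^ls(x,u)\cdot du,\qquad
\wt D=\diag\{1+|\Phi_{k2}(0)|^2\}_{k=1}^m ,
\end{equation}
where $s(u,x)=s(x,u)^*$ and, for $u<x$ and $p\ne k$,
\begin{align}
s_{kk}(x,u)&=b_k\Big(\Phi_{k2}'(x-u)\ov{\Phi_{k2}(0)}
+\int_0^u\Phi_{k2}'(x-t)\ov{\Phi_{k2}'(u-t)}\,dt\Big),\label{skk}\\
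s_{kp}(x,u)&=\frac1{2\pi}\int_\Gamma
\Big((\la-A_k)^{-1}[1\ \ \Phi_{k2}]\Big)(x)
\Big((\ov\la-A_p)^{-1}[1\ \ \Phi_{p2}]\Big)(u)^*d\la .\label{skp}
\end{align}
Here $\Gamma$ is a small positively oriented circle centered at $d_k$.
\end{Pn}

\begin{proof}
In blocks, \eqref{id} reads $A_kS_{kp}-S_{kp}A_p^*=i\Pi_k\Pi_p^*$. For
$k\ne p$ the spectra $\{d_k\}$ of $A_k$ and $\{d_p\}$ of $A_p^*$ are
disjoint. Under this condition Rosenblum's theorem \cite{Ro} states that
the equation has the unique solution
\[
S_{kp}=\frac1{2\pi i}\int_\Gamma(\la-A_k)^{-1}\,i\Pi_k\Pi_p^*\,(\la-A_p^*)^{-1}d\la ,
\]
which is \eqref{skp}.

For $k=p$ the equation is $A_0S_{kk}+S_{kk}A_0^*=b_k\Pi_k\Pi_k^*$. The
operator $L=\Phi_{k2}(0)+\int_0^x\Phi_{k2}'(x-u)\cdot du$ commutes with $A_0$
and maps $1$ to $\Phi_{k2}$. Since $A_0+A_0^*=(\,\cdot\,,1)1$, the operator
$S_{kk}=b_k(I+LL^*)$ is a solution, and this gives \eqref{skk}. To see that
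it is the only one, let $A_0X+XA_0^*=0$. Let $\chi_x$ be the indicator of
$(0,x)$, so that $\frac{d}{dx}A_0^*\chi_x=\chi_x$ in $L^2$. The $C^1$ function
$F(x,u)=(XA_0^*\chi_u,A_0^*\chi_x)$ vanishes for $xu=0$, and
$F_x+F_u=\big((XA_0^*+A_0X)\chi_u,\chi_x\big)=0$. Hence $F=0$,
$(X\chi_u,\chi_x)=F_{xu}=0$, and $X=0$.

Finally, $S^*$ also solves \eqref{id}, so $S^*=S$.
\end{proof}

\begin{Rk}\label{corr}
In \cite{Sa}, too, $S$ is the solution of \eqref{id}, and its diagonal blocks
are given correctly by formula (3.12) there. However, the first term of
\eqref{skk} is lost in the differentiated formula (3.8) there. This term
vanishes when $\Phi_{k2}(0)=0$, but it cannot be dropped in general. For
example, let $m=1$ and $\vp=-1-1/z$, which is a Weyl function by Theorem
\ref{TmEx}. Then $\Phi_2=1+x$, and without this term the procedure would
return $\b=2^{-1/2}[1\quad1+x]+O(x^2)$, which is not a unit vector.
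\end{Rk}

For $0<r\le l$, denote by $S(r)$ the compression of $S$ to $L^2_m(0,r)$. By
\eqref{skk} and \eqref{skp}, it is the solution of \eqref{id} for the
interval $(0,r)$. The same formulas show that $s$ is the sum of a continuous
kernel and a square integrable function of $x-u$. Hence $s(x,\cdot)\in L^2$
depends continuously on $x$. If $S(r)$ is invertible, the equality
$S(r)S(r)^{-1}f=f$ shows that
\begin{gather}
S(r)^{-1}=B\wt D^{-1}+\int_0^rT_r(x,u)\cdot du,\notag\\
\int_0^rT_r(x,u)f(u)du=-B\wt D^{-1}\int_0^rs(x,u)\big(S(r)^{-1}f\big)(u)du .
\label{T}
\end{gather}
Formula \eqref{T} defines $T_r(x,\cdot)\in L^2$ as a continuous function of
$x\in[0,r]$. So, if all $S(r)$ are invertible, we may set
\begin{equation}\label{V}
V=\wt D^{-1/2}+\int_0^xV(x,u)\cdot du,\qquad V(r,u)=B\wt D^{1/2}T_r(r,u).
\end{equation}

\begin{La}\label{LaV}
Let all $S(r)$ be invertible, and let $V$ be a lower triangular operator
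with diagonal $\wt D^{-1/2}$. Then $VS$ is upper triangular if and only if
$V$ is given by \eqref{V}.
\end{La}

\begin{proof}
The kernel of $VS$ vanishes below the diagonal if and only if, for almost
every $r$, the Gelfand-Levitan-type equation
\[
\wt D^{-1/2}\int_0^rs(r,u)f(u)du+\int_0^rV(r,u)\big(S(r)f\big)(u)du=0
\]
holds for all $f\in L^2_m(0,r)$. Replace $f$ by $S(r)^{-1}f$ and compare
with \eqref{T} at $x=r$.
\end{proof}

A potential $\b$ generates a node of its own. Namely, put
\begin{equation}\label{K}
K=D+i\b(x)\int_0^x\b(u)^*B\cdot du .
\end{equation}
Since $BK^*=DB-i\b(x)\int_x^l\b(u)^*\cdot du$, we have
\begin{equation}\label{idK}
KB-BK^*=i\b(x)\int_0^l\b(u)^*\cdot du .
\end{equation}

\section{Inverse problem: construction of the solution}\label{Inv}

We can now prove \cite[Theorem 4.2]{Sa}. Operators act on matrix functions
column by column.

\begin{Tm}\label{Main}
Let $\vp$ be a Weyl function of a system \eqref{sys} satisfying \eqref{hyp}.
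Then $\vp$ determines the system uniquely, and on each interval $[0,l]$ the
system is found as follows.

First, for $\mu=\zeta+i\eta$ with $\eta<-M/2$, put
\begin{equation}\label{Phi}
\Phi_2(x)=\frac{i}{2\pi}e^{-\eta x}\,\mathop{\mathrm{l.i.m.}}_{a\to\infty}
\int_{-a}^a\mu^{-1}e^{i\zeta x}\vp\Big(\frac\mu2\Big)d\zeta ,
\end{equation}
where the limit is taken in $L^2$. This function does not depend on $\eta$,
vanishes for $x<0$, and is absolutely continuous on $[0,l]$ with
$\Phi_2'\in L^2_m(0,l)$.

Next, define $S$ by \eqref{Sf}--\eqref{skp}. All the operators $S(r)$
$(0<r\le l)$ are invertible, and the operator $V$ given by \eqref{V}
satisfies $S^{-1}=V^*BV$.

Finally, the normalized potential of the system is
\begin{equation}\label{beta}
\b=V[\Phi_1\quad\Phi_2],\qquad \Phi_1\equiv\col[1,\dots,1].
\end{equation}
\end{Tm}

\begin{proof}
Take a normalized potential $\b$ of the system and the functions $h_k$ of
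Lemma \ref{Lah}. In formulas with the index $k$ we write $\la=\la_k(z)$.

{\bf Step 1.} We express $\Phi$ through $h_k$. By \eqref{weyl} at $x=0$, the
function $\vp$ is bounded, so $-\vp/z$ belongs to $H^2$ in the half-plane
$\Re z>M/2$. Formula \eqref{Phi}, in which $z=i\mu$, is its inverse Laplace
transform. Hence $\Phi_2$ is independent of $\eta$ and vanishes for $x<0$,
and $[1\quad\Phi_{k2}]=\cR\big(z^{-1}[1\quad-\vp_k]\big)$.

The product $h_kw$ does not depend on $x$. Therefore \eqref{weyl} and
\eqref{h} give
\[
h_k(0,z)\begin{bmatrix}\vp_k\\1\end{bmatrix}
=h_k(l,z)w(l,\la)\begin{bmatrix}\vp_k\\1\end{bmatrix}=O(e^{-zl}).
\]
As the first entry of $h_k(0,z)$ is $1$, this means that
$h_k(0,z)=[1\quad-\vp_k]+O(e^{-zl})$. By \eqref{R} and \eqref{h},
\begin{equation}\label{Phih}
[1\quad\Phi_{k2}]=\cR\big(z^{-1}h_k(0,z)\big)=c_k\b_k(0)+A_0\cR\rho_k(0,\cdot).
\end{equation}
So $\Phi_2$ has the stated regularity, and $1+|\Phi_{k2}(0)|^2=c_k^2$, that
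is, $\wt D^{1/2}=\diag\{c_1,\dots,c_m\}$.

{\bf Step 2.} Define an operator $E$ in $L^2_m(0,l)$ by
\begin{equation}\label{E}
(Ef)_k=\cR\int_0^l\psi_k(x,z)f(x)dx,\qquad
\psi_k=\frac iz\,h_k\b^*B(\la-D)^{-1}.
\end{equation}
By \eqref{z} and \eqref{h}, the $k$-th entry of the row $e^{zx}\psi_k$ is
$c_k+\rho_k\b_k^*$. Its other entries are $O(1/z)$, so they are remainders.
In view of \eqref{tri}, $E$ is lower triangular with diagonal $\wt D^{1/2}$.
We claim that
\begin{equation}\label{key}
E\b=\Phi,\qquad EK=AE .
\end{equation}
Indeed, $\psi_k\b=z^{-1}h_kG=-z^{-1}h_k'$. Hence
\[
\int_0^l\psi_k\b\,dx=z^{-1}h_k(0,z)+O(e^{-zl}/z),
\]
and $E\b=\Phi$ follows from \eqref{Phih}. Next, write $Kf=Df+\b q$, where
$q=iA_0(\b^*Bf)$. Then $q(0)=0$ and $z^{-1}h_kq'=\psi_k(\la-D)f$, so
integration by parts gives
\[
\int_0^l\psi_kKf\,dx=\int_0^l\big(\psi_kDf-z^{-1}h_k'q\big)dx
=\la\int_0^l\psi_kf\,dx+O(e^{-zl}/z).
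\]
Since $\la=d_k+ib_k/z$, relations \eqref{R} turn this into
$(EKf)_k=A_k(Ef)_k$.

{\bf Step 3.} Multiply \eqref{idK} by $E$ on the left and by $E^*$ on the
right. By \eqref{key}, the result says that $EBE^*$ solves \eqref{id}.
Proposition \ref{PnS} yields
\[
S=EBE^* .
\]
As $E$ is lower triangular, we also have $S(r)=E(r)BE(r)^*$, where $E(r)$ is
the compression of $E$ to $L^2_m(0,r)$. Thus all $S(r)$ are invertible. The
operator $E^{-1}$ is lower triangular with diagonal $\wt D^{-1/2}$, and
$E^{-1}S=BE^*$ is upper triangular. By Lemma \ref{LaV}, $E^{-1}$ is the
operator $V$ of \eqref{V}. Hence $S^{-1}=V^*BV$ and $\b=V\Phi$. Since $V$ and
$\Phi$ are built from $\vp$ alone, the system is unique.
\end{proof}

\section{Existence and Borg-Marchenko-type theorems}\label{BM}

Nothing in this section is needed for Theorem \ref{Main}. Reading its proof
backwards, we obtain \cite[Theorem 4.3]{Sa}. The arguments for the
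invertibility of $S(r)$, for the form of $VAV^{-1}$ and for
$\b_k\b_k^*\equiv1$ follow \cite[Section 3]{Sa}.

\begin{Tm}\label{TmEx}
Let a $\BC^m$-valued function $\vp$ be holomorphic in a half-plane
$\Im\mu<-M/4$ and satisfy there
$\vp(\mu)=\alpha_0+\alpha_1\mu^{-1}+O(\mu^{-2})$ as $\mu\to\infty$. Then
$\vp$ is a Weyl function of exactly one system \eqref{sys}, \eqref{hyp}. This
system is given by the procedure of Theorem \ref{Main}, and the potential
\eqref{beta} is continuously differentiable.
\end{Tm}

\begin{proof}
Uniqueness is contained in Theorem \ref{Main}. For a large $\s$, which does
not depend on $l$, we have $-\vp/z=a_0z^{-1}+a_1z^{-2}+z^{-2}F$ with constant
$a_0,a_1$ and $F\in H^2$. Hence $\Phi_2'$ is locally absolutely continuous on
$[0,\infty)$ and $e^{-\s x}\Phi_2''\in L^2_m(0,\infty)$.

{\bf Step 1.} If $Sf=0$, then \eqref{id} gives
$i\|\Pi^*f\|^2=\big((AS-SA^*)f,f\big)=0$, and then $SA^*f=0$. So $\ker S$ is
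invariant under $A^*$. It is finite-dimensional, because $S-B\wt D$ is
compact, while $A^*$ has no eigenvectors. Therefore $\ker S=0$, and $S$ is
invertible by the Fredholm alternative. The same applies to each $S(r)$.

The operators $S(r)\oplus B\wt D$ in $L^2_m(0,r)\oplus L^2_m(r,l)$ are norm
continuous in $r\in[0,l]$, and so are their inverses. By \eqref{T}, the
kernel $V(r,\cdot)$ in \eqref{V}, extended by zero, is continuous in $r$ with
values in $L^2$. Thus $V$ is lower triangular, and $\b:=V\Phi$ is continuous,
does not depend on $l$, and satisfies $\b_{k1}(0)>0$.

By Lemma \ref{LaV}, $VSV^*$ is upper triangular with diagonal $B$. Being
self-adjoint, it equals $B$, and so $E:=V^{-1}=SV^*B$. The operator $VAE$ is
lower triangular with diagonal $D$, and by \eqref{id} it satisfies
\eqref{idK} in place of $K$. Comparing the kernels below the diagonal, we
get $VAE=K$. Hence \eqref{key} holds again.

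{\bf Step 2.} On the triangle $0\le u\le x\le l$, the kernel $s$ given by
\eqref{skk}, \eqref{skp} is continuous, it is absolutely continuous in $x$,
and $\p_xs(x,\cdot)$, extended by zero, is continuous in $x$ with values in
$L^2$. The kernel
\[
E(x,u)=\Big(s(x,u)\wt D^{-1/2}+\int_0^us(x,t)V(u,t)^*dt\Big)B
\]
inherits these three properties. Consequently, the function
$\wt D^{1/2}\b(x)=\Phi(x)-\int_0^xE(x,u)\b(u)du$ has the continuous derivative
\[
\Phi'(x)-E(x,x)\b(x)-\int_0^x\p_xE(x,u)\b(u)du .
\]
The kernels of $AE$ and $EK$ are continuous on the triangle, and at $u=x$
their equality reads
\[
DE(x,x)+iB\wt D^{1/2}=E(x,x)D+i\wt D^{1/2}\b(x)\b(x)^*B .
\]
The diagonal entries give $\b_k\b_k^*\equiv1$. So $\b$ satisfies \eqref{hyp}.

{\bf Step 3.} It remains to check \eqref{weyl}. Put $\la=\la_k(z)$,
$v=\col[\vp_k,1]$, and
\[
f=(\la-K)^{-1}\b v=V(\la-A)^{-1}\Phi v,\qquad y=v+iA_0(\b^*Bf).
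\]
Then $(\la-D)f=\b y$, whence $y'=Gy$ and $y=wv$. It suffices, therefore, to
show that $(\la-A)^{-1}\Phi v$ is bounded in $L^2_m(0,l)$ for $\Re z>\s+1$.
For the entries with $p\ne k$ this holds because $\la$ stays away from
$d_p$. Since $\la-A_k=ib_k(z^{-1}-A_0)$ and
$\vp_k+\Phi_{k2}(0)=-\int_0^\infty e^{-zt}\Phi_{k2}'(t)dt$, the $k$-th entry
equals
\[
ib_kz\int_x^\infty e^{z(x-t)}\Phi_{k2}'(t)dt
=ib_k\Big(\Phi_{k2}'(x)+\int_x^\infty e^{z(x-t)}\Phi_{k2}''(t)dt\Big),
\]
and it is bounded as well. As $l$ is arbitrary, \eqref{weyl} follows.
\end{proof}

Together with Theorem \ref{TmEx}, the next statement contains
\cite[Theorem 4.4]{Sa}. Its proof is the usual one (cf. \cite{Sa,Si}).

\begin{Tm}\label{TmBM}
Let $\vp(\mu,1)$ and $\vp(\mu,2)$ be Weyl functions of two systems
\eqref{sys}, \eqref{hyp} with the same $B$ and $D$. Suppose that
$\vp(\mu,1)-\vp(\mu,2)=O(e^{-2i\mu l})$ as $\mu\to\infty$ along a ray
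$\Re\mu=c\,\Im\mu$, $\Im\mu<0$. Then the normalized potentials of the two
systems coincide on $[0,l]$.
\end{Tm}

\begin{proof}
Let $\Delta(z)$ be the difference of the two functions. It is bounded and
holomorphic for $\Re z\ge\s$, if $\s$ is large. The ray splits this
half-plane into two angles, each smaller than $\pi$. The function
$e^{zl}\Delta$ is of exponential type in these angles and bounded on their
sides, so it is bounded by the Phragm\'en-Lindel\"of theorem. Thus
$\cR(\Delta/z)=0$, that is, the two functions $\Phi_2$ coincide on $[0,l]$.
Now apply Theorem \ref{Main}.
\end{proof}

\end{document}
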